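# On quadro-quadric birational transformations of a projective space into a hypersurface or a complete intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the birational transformations of type $(2,2)$ of a projective space into a hypersurface, with no assumption on the base locus. In particular, we show that those into a quadric of any rank are restrictions of quadro-quadric Cremona transformations. We deduce that the special ones into a normal hypersurface have as base locus a hyperplane section or a quadric section of a Severi variety. We also classify the special ones into factorial complete intersections that are generically smooth along the base locus of the inverse.

## Introduction

Consider a birational transformation $\varphi:\mathbb P^n\dashrightarrow\mathbf S\subset\mathbb P^{n+k}$ over $\mathbb C$. It has type $(2,d)$ if it is given by quadrics and its inverse by forms of degree $d$, and it is special if its base scheme $\mathfrak B$ is smooth and connected. Ein and Shepherd-Barron [ES] proved that the special Cremona transformations of type $(2,2)$ have Severi varieties as base loci. The main theorem of Staglianò [S1] says that, if $\varphi$ is special of type $(2,2)$ and $\mathbf S$ is a smooth quadric, then $\mathfrak B$ is a hyperplane section of a Severi variety. Alzati and Sierra [AS] extended this classification to images that are $LQEL$-manifolds. Li [Li] extended it to smooth hypersurfaces, and to smooth complete intersections when $\varphi^{-1}$ has smooth base locus. In all these theorems both $\mathfrak B$ and $\mathbf S$ are smooth.

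For hypersurfaces we remove both assumptions in Theorem 5.1. *Every* transformation of type $(2,2)$ into a quadric is the restriction to a hyperplane of a quadro-quadric Cremona transformation, even if $\mathfrak B$ is singular, reducible or nonreduced. It is remarked in [S1] that such an extension property would simplify the proof given there. Every transformation of type $(2,2)$ into a hypersurface of higher degree is obtained by adding one quadric to a quadro-quadric Cremona transformation of $\mathbb P^n$, apart from an exceptional case involving nonnormal cubics. By a theorem of Pirio and Russo [PR], these Cremona transformations come from Jordan algebras.

The special transformations into normal hypersurfaces are then classified in Theorem 5.2. Either $\mathfrak B$ is a hyperplane section of a Severi variety and $\mathbf S$ is a quadric, which is automatically smooth, or $\mathfrak B$ is a quadric section of a Severi variety and $\mathbf S$ is a quartic. In particular, the four numerical cases with cubic or quartic image listed in [S1] do not occur.

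Our main tool, Theorem 2.4, holds for all $d\ge2$ and all base loci. Suppose that $\mathbf S$ is a normal complete intersection and that no hypersurface is mapped into its singular locus. Then the equations of $\mathbf S$ have degree at most $d$, and if they all have degree $d$, then $\varphi$ extends to a Cremona transformation of type $(2,d)$. The inverse of the extension is formed by $\varphi^{-1}$ together with the equations of $\mathbf S$. Staglianò used this recipe in [S3], where he checked by computer that it works in an example.

In Theorem 6.1 we classify the special transformations of type $(2,2)$ into factorial complete intersections, under the standing assumption of [S1, S2, S3] on the singular locus. There are eighteen cases, listed in Table 1; base loci of dimension at most three were treated in [S2]. Three of the cases come from degenerate composition algebras. The varieties attached to two of these algebras are studied in [LM] and [DS], and related examples are constructed in [S3]. Our contribution here is the completeness of the list.

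## 1. Reminders and notation

**Notation 1.1.** Let $n\ge3$, $k\ge1$, and let $V,W$ be vector spaces of dimensions $n+1$ and $n+k+1$. Let $f:V\to W$ be a quadratic map whose components are linearly independent and have no common factor. These components generate an ideal $I$, which defines the scheme $\mathfrak B$, with ideal sheaf $\mathcal I$.

We assume that $f$ induces a birational map $\varphi:\mathbb P^n=\mathbb P(V)\dashrightarrow\mathbf S\subset\mathbb P(W)$ onto a complete intersection. The ideal of $\mathbf S$ is $(P_1,\dots,P_k)$, with $\deg P_i=d_i\ge2$, and its affine cone is $\widehat{\mathbf S}$.

Let $g:W\to V$ be a homogeneous map of minimal degree $d$ inducing $\varphi^{-1}$. Then $\varphi$ is of type $(2,d)$, and
$$g(f(x))=F(x)\,x \tag{1.1}$$
for a nonzero form $F$ of degree $2d-1$. We have $d=1$ exactly when $\ell\cdot V^*\subset I$ for some linear form $\ell\ne0$; for $k=1$ this forces $\mathbf S$ to be a quadric. We always assume $d\ge2$.

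**Jordan algebras.** A unital Jordan algebra $J$ of rank $3$ has a cubic norm $N$ and a quadratic adjoint $x\mapsto x^\#$. They satisfy $x^{\#\#}=N(x)x$ and $N(x^\#)=N(x)^2$. By [PR], every Cremona transformation of type $(2,2)$ is, up to linear maps on the source and on the target, the adjoint of such an algebra.

**Hermitian matrices.** Suppose that $N$ is irreducible. The zeros of $N$ are the noninvertible elements, so $J/\mathrm{rad}\,J$ is simple of rank $3$. By lifting of idempotents and the Coordinatization Theorem [J, Ch. III], $J$ is then the algebra $H_3(C)$ of the matrices
$$x=(\alpha_1,\alpha_2,\alpha_3;c_1,c_2,c_3)=\begin{pmatrix}\alpha_1&c_3&\bar c_2\\ \bar c_3&\alpha_2&c_1\\ c_2&\bar c_1&\alpha_3\end{pmatrix}$$
over a unital alternative algebra $C$ with involution. The symmetric elements of $C$ are scalars, since otherwise some diagonal matrix would have minimal polynomial of degree at least $4$. With $(i,j,l)$ running through the cyclic permutations of $(1,2,3)$, we have
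$$x^\#=\big(\alpha_j\alpha_l-c_i\bar c_i\,;\ \overline{c_jc_l}-\alpha_ic_i\big). \tag{1.2}$$
The quadratic representation $U_y$ of $J$ satisfies $(U_yx)^\#=U_{y^\#}x^\#$ (see [M]). The derivative of $y\mapsto U_yx$ at $1$ is $z\mapsto zx+xz$.

Let $\mathfrak r\subset C$ be the kernel of the bilinear form $c\bar c'+c'\bar c$. It is an ideal, and its elements satisfy $\bar u=-u$ and $u^2=0$. In particular
$$uc=-\overline{uc}=\bar cu\qquad(u\in\mathfrak r,\ c\in C). \tag{1.3}$$
The quotient $C/\mathfrak r$ is a composition algebra, namely $\mathbb C$, $\mathbb C\times\mathbb C$, $M_2(\mathbb C)$ or the octonions $\mathbb O$. By Wedderburn's Principal Theorem [Sch, Ch. III] it lifts to a unital subalgebra $\mathbb A$, so that $C=\mathbb A\oplus\mathfrak r$. We put $a=\dim C$ and $m=\dim\mathbb A$.

We denote by $Y\subset\mathbb P(J)=\mathbb P^{3a+2}$ the scheme $\{x^\#=0\}$. We denote by $\Lambda$ the linear space of the points $(0,0,0;u_1,u_2,u_3)$ with $u_i\in\mathfrak r$. The norm vanishes on $\Lambda$.

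**Severi varieties.** These are the smooth nondegenerate varieties of dimension $2a$ in $\mathbb P^{3a+2}$ whose secant variety is not the whole space. By Zak's theorem [Z, Ch. IV] they are the four varieties $Y$ with $\mathfrak r=0$. Each lies on exactly $3a+3$ independent quadrics, and its projective automorphism group is transitive on the hyperplanes not tangent to it [Z, Ch. III–IV].

## 2. Transformations of type $(2,d)$ into a complete intersection

The first lemma is proved in [S1] for hypersurfaces and $e=1$, by the same argument.

**Lemma 2.1.** *If $\mathbf S$ is normal, every section of $\mathcal I^e(2e)$ has the form $p\circ f$, with $p$ a form of degree $e$ on $W$. In particular $\mathfrak B$ lies in no hyperplane.*

*Proof.* Let $X=\mathrm{Bl}_{\mathfrak B}(\mathbb P^n)$ and let $\pi':X\to\mathbf S$ be the induced morphism. A section of $\mathcal I^e(2e)$ gives a section of $\pi'^*\mathcal O_{\mathbf S}(e)$. This descends to $\mathbf S$ by Zariski's Main Theorem, and lifts to $\mathbb P(W)$ because $\mathbf S$ is a complete intersection. If a linear form $\ell\neq0$ vanished on $\mathfrak B$, we would get $\ell\cdot V^*\subset I$, that is $d=1$. ∎

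In the next two statements, $\equiv$ means equality after taking the wedge product with $f(x)$.

**Lemma 2.2.** *If $\mathbf S$ is normal, there is a homogeneous polynomial map $\theta:V\to\mathrm{End}(W)$ of degree $2d-1$ such that $\ker\theta_x=T_{f(x)}\widehat{\mathbf S}$ for general $x$, and*
$$\theta_x(w)\equiv F(x)w-df_x\big(dg_{f(x)}(w)\big). \tag{2.1}$$

*Proof.* By (1.1) we have $Fx_i\in I^d$, hence $\partial_j(Fx_i)=\delta_{ij}F+x_i\partial_jF\in I^{d-1}$. Summing over $i=j$ gives $F\in I^{d-1}$. Therefore $x_i\partial_jF\in I^{d-1}$ for all $i,j$. By Lemma 2.1 there is a homogeneous map $p:W\to V^*$ of degree $d-1$ with $dF_x=p(f(x))$. Put
$$\mu_x(w)=\frac1{2d-2}\big\langle dp_{f(x)}(w),x\big\rangle,\qquad \beta_x(w)=dg_{f(x)}(w)-\mu_x(w)\,x .$$
The chain rule and Euler's formula give $\mu_x(df_x(v))=dF_x(v)$. Differentiating (1.1) gives $dg_{f(x)}(df_x(v))=F(x)v+dF_x(v)x$. Hence
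$$\beta_x\circ df_x=F(x)\,\mathrm{id}_V .$$

Define $\theta_x=F(x)\,\mathrm{id}_W-df_x\circ\beta_x$. Then (2.1) holds because $df_x(x)=2f(x)$. We have $\theta_x\circ df_x=0$. Conversely, if $F(x)\ne0$, the definition shows that $\ker\theta_x\subset\mathrm{im}\,df_x$. Finally, $\mathrm{im}\,df_x=T_{f(x)}\widehat{\mathbf S}$ for general $x$. ∎

**Lemma 2.3.** *There are a form $G\ne0$ and homogeneous maps $R_i:W\to W$ of degree $2d-d_i$ such that*
$$f(g(y))=G(y)\,y-\sum_iP_i(y)R_i(y). \tag{2.2}$$
*For $y=f(x)$ we have $G(y)=F(x)^2$ and, for all $w\in W$,*
$$F(x)\Big(F(x)w-df_x\big(dg_y(w)\big)\Big)\equiv\sum_i(dP_i)_y(w)\,R_i(y). \tag{2.3}$$

*Proof.* For $y=f(x)$ we have $f(g(y))=F(x)^2y$. So $f(g(y))$ is proportional to $y$ on $\widehat{\mathbf S}$. The factor is a section of $\mathcal O_{\mathbf S}(2d-1)$, and it lifts to a form $G$. This proves (2.2). To get (2.3), differentiate (2.2) at $y=f(x)$ and use $df_{g(y)}=F(x)\,df_x$. ∎

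**Theorem 2.4.** *Suppose that $\mathbf S$ is normal and that $\varphi$ maps no hypersurface of $\mathbb P^n$ into $\mathrm{sing}(\mathbf S)$.*

1. *We have $d_i\le d$ for every $i$.*
2. *If $d_i=d$ for every $i$, which is automatic when $d=2$, then $\varphi$ is the restriction to a linear subspace of a Cremona transformation of $\mathbb P^{n+k}$ of type $(2,d)$. Its inverse is given by $(g,P_1,\dots,P_k)$.*

*Proof.* Let $\Omega\subset V$ be the open set where the linear forms $(dP_i)_{f(x)}$ are independent. By hypothesis its complement has codimension at least $2$. By Lemma 2.2 and continuity, $\theta_x$ vanishes on the common kernel of these forms for every $x\in\Omega$. Hence
$$\theta_x(w)=\sum_i(dP_i)_{f(x)}(w)\,L_i(x) \tag{2.4}$$
for unique regular maps $L_i:\Omega\to W$. These extend to polynomial maps on $V$, homogeneous of degree
$$(2d-1)-2(d_i-1)=2(d-d_i)+1 .$$
Since $\theta_x$ has rank $k$ for general $x$, no $L_i$ is zero. This proves (1).

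Now suppose $d_i=d$ for all $i$, so that the $L_i$ are linear. Comparing (2.1), (2.3) and (2.4), we get
$$R_i(f(x))\equiv F(x)L_i(x)=L_i\big(g(f(x))\big).$$
Thus $R_i(y)-L_i(g(y))$, which has degree $d$, is proportional to $y$ on $\widehat{\mathbf S}$. As in Lemma 2.3, there are forms $h_i$ and constant vectors $w_{ij}\in W$ with
$$R_i(y)=L_i(g(y))+h_i(y)\,y+\sum_jP_j(y)\,w_{ij}.$$
Define $\hat g=(g,P_1,\dots,P_k):W\to V\oplus\mathbb C^k$ and
$$\hat f(x,t)=f(x)+\sum_it_iL_i(x)+\sum_{i,j}t_it_jw_{ij}.$$
Then (2.2) becomes
$$\hat f(\hat g(y))=\Big(G-\sum_ih_iP_i\Big)(y)\;y .$$
The scalar factor is not zero, because its value at $f(x)$ is $F(x)^2$. Since $\dim W=\dim(V\oplus\mathbb C^k)$, the maps $\hat f$ and $\hat g$ define mutually inverse Cremona transformations.

The components of $\hat f$ have no common factor, because $\hat f(x,0)=f(x)$. Those of $\hat g$ have none, because $d$ is minimal. So the type is $(2,d)$. ∎

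**Remark 2.5.** For $d=2$ we may therefore assume that $W=J$ is a Jordan algebra of rank $3$, that $V\subset J$, and that $f$ is the restriction of the adjoint. Since $\hat g(\hat f(x,0))=F(x)\,(x,0)$, we have $F=N|_V$ up to a scalar.

## 3. Properties of the base locus

**Lemma 3.1.** *If $d=2$ and $\mathfrak B$ is a nondegenerate irreducible variety, then $F$ is irreducible.*

*Proof.* Since $Fx_i\in I^2$, the cubic $F$ is singular along $\mathfrak B$. If $F=\ell q$ with $\ell$ linear, then $q$ is singular at the general point of $\mathfrak B$. But the singular locus of a quadric is a proper linear subspace. ∎

In the rest of this section $J=H_3(C)$ is as in §1. We consider the closed set
$$\Sigma=\{x\in Y:\dim T_xY>2a\}.$$
It consists of the points of $Y$ at which the differential of the adjoint has rank less than $a+2$. For invertible $y$, the map $U_y$ preserves the scheme $Y$, hence also $\Sigma$.

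**Lemma 3.2.**

1. *The scheme $Y\setminus\Lambda$ is smooth and irreducible of dimension $2a$, and its closure $Y^0$ is nondegenerate. In particular $\Sigma\subset\Lambda$.*
2. *For every nonzero $u\in\mathfrak r$ we have $\dim\Sigma\ge a-m+2\dim(Cu)-1\ge2$.*

*Proof.* (1) By (1.2), on the chart $\alpha_1=1$ the scheme $Y$ is the graph
$$\alpha_2=c_3\bar c_3,\qquad\alpha_3=c_2\bar c_2,\qquad c_1=\overline{c_2c_3}.$$
The other equations follow from these, because $c_2,c_3$ generate an associative subalgebra. This graph is isomorphic to $C^2$, and the coordinates of $J$ are linearly independent on it. The same holds on the charts $\alpha_2=1$ and $\alpha_3=1$, and the three graphs have a point in common.

Let $x\in Y\setminus\Lambda$. If the diagonal of $x$ is zero, then some $c_i$ is not in $\mathfrak r$, and so $zx+xz$ has nonzero diagonal for a suitable $z$. In every case, therefore, $U_yx$ lies in one of the three charts for general $y$. Hence $Y$ is smooth of dimension $2a$ at $x$. Letting $y$ tend to $1$, we see that $x$ lies in the closure of the graphs.

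(2) By (1.3) we have $uC=Cu$. Since $u(uc)=u^2c=0$, this space has dimension at most $a/2$. The point $x_u=(0,0,0;u,0,0)$ lies on $Y$. The differential of the adjoint at $x_u$ is
$$(\alpha_1,\alpha_2,\alpha_3;c_1,c_2,c_3)\mapsto(0,0,0;-\alpha_1u,\overline{c_3u},\overline{uc_2}).$$
Its rank is $1+2\dim(Cu)\le a+1$, so $x_u\in\Sigma$.

Consequently the map $(y,u)\mapsto U_yx_u$ sends $J\times\mathfrak r$ into the cone over $\Sigma$. The image of its differential at $(1,u)$ contains $(0,0,0;\mathfrak r,0,0)$ and all the elements $zx_u+x_uz$. Among the latter are $(0,0,0;0,\overline{cu},\overline{uc'})$ for all $c,c'\in C$. So the cone over $\Sigma$ has dimension at least $\dim\mathfrak r+2\dim(Cu)$. ∎

Let $C_p$ be the algebra of the matrices $\left(\begin{smallmatrix}s&u\\0&t\end{smallmatrix}\right)$ with $s,t\in\mathbb C$ and $u\in\mathbb C^p$. Its involution exchanges $s$ and $t$ and changes the sign of $u$. Let $\mathbb S\subset\mathbb O$ be the six-dimensional algebra of sextonions [LM], for which $m=4$.

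**Proposition 3.3.** *If $\mathfrak r\neq0$, then $\dim\Sigma\ge a-1$. Equality holds exactly when $C$ is $C_1$, $C_2$ or $\mathbb S$. In these three cases $Y\setminus\Sigma$ is smooth and irreducible of dimension $2a$.*

*Proof.* For $c,c'\in C$ and $u\in\mathfrak r$, the alternative law gives $(c'c)u+(c'u)c=c'(cu+uc)$. By (1.3) this reduces to
$$(c'c)u=c(c'u).$$
So left multiplication is a unital antihomomorphism $C\to\mathrm{End}(\mathfrak r)$.

Suppose $\dim\Sigma\le a-1$. By Lemma 3.2 we have $\dim(Cu)\le m/2$ for all $u\in\mathfrak r$, which excludes $m=1$. The case $m=8$ is excluded because $\mathbb O$ is simple and not associative. Two cases remain.

*Case 1 ($m=4$).* The space $\mathfrak r$ is a sum of copies of the simple right $M_2(\mathbb C)$-module. A sum of two copies is cyclic of dimension $4$, so $\dim\mathfrak r=2$. The map $C\to\mathrm{End}(\mathfrak r)$ is then surjective, and the image of $\mathfrak r$ is a nil ideal. Hence $\mathfrak r^2=0$. Together with (1.3) this determines $C$, so $C=\mathbb S$.

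For this algebra Lemma 3.2 gives $\dim\Sigma\ge5=\dim\Lambda$. Hence $\Sigma=\Lambda$, of dimension $a-1$.

*Case 2 ($m=2$).* Every nonzero $u\in\mathfrak r$ is a common eigenvector of the left multiplications. So $C$ acts on $\mathfrak r$ through a character $\chi$, which vanishes on $\mathfrak r$. Hence $C=C_p$ with $p=a-2$.

To $x\in J$ we associate the $3\times3$ matrix $M=\chi(x)^t$, and the $3\times p$ matrix $\Xi$ whose rows are the $\mathfrak r$-components of $c_1,c_2,c_3$. These are coordinates on $J$, in which (1.2) reads
$$(M,\Xi)^\#=(\mathrm{adj}\,M,\,-M\Xi). \tag{3.1}$$
Here $\Lambda=\{M=0\}$, and the differential of the adjoint at $(0,\Xi)$ has rank $3\,\mathrm{rk}\,\Xi$. Therefore
$$\Sigma=\{(0,\Xi):3\,\mathrm{rk}\,\Xi<p+4\}.$$

- If $p\ge3$, then $\Sigma$ contains the matrices of rank $2$. So $\dim\Sigma\ge2p+1>a-1$.
- If $p=1$, then $\Sigma=\Lambda$, of dimension $2=a-1$.
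- If $p=2$, then $\Sigma=\mathbb P^2\times\mathbb P^1$, of dimension $3=a-1$. Given $\Xi$ of rank $2$, choose $M$ of rank $1$ with $M\Xi=0$. The point $(0,\Xi)$ is the limit of the points $(tM,\Xi)$, so it lies on $Y^0$. Since it is not in $\Sigma$, it is a smooth point of $Y$.

The last assertion now follows from Lemma 3.2(1). ∎

## 4. Examples

**Example 4.1** ($k$ quadrics). Let $C$ be a composition algebra and $1\le k\le a$, or let $C\in\{C_1,C_2,\mathbb S\}$ and $k=a$. Take a general subspace $V\subset H_3(C)$ of codimension $k$, so that $n=3a+2-k$. By Lemma 3.2 and Proposition 3.3, $\mathbb P(V)$ misses $\Sigma$. By Bertini's Theorem, $\mathfrak B=Y\cap\mathbb P(V)$ is smooth and irreducible of dimension $2a-k$.

Let $\mathbf S$ be the scheme defined by the $k$ quadratic equations $y^\#\in V$. Outside $Y$ it is smooth of dimension $n$. Since $\dim Y=2a\le n-2$, it is a complete intersection.

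Along $Y\setminus\Sigma$, the scheme $\mathbf S$ is singular where $k$ general sections of $\mathcal N_Y^*(2)$ are dependent. This bundle has rank $a+2$ and is generated by the components of the adjoint. So that locus has dimension at most $a+k-3$, and
$$\dim\mathrm{sing}(\mathbf S)\le\max(a+k-3,\,a-1)\le\min(n-4,\,2a-1).$$
Thus $\mathbf S$ is normal and irreducible, it is factorial by [G, XI, 3.14], and it is smooth at the general point of $Y$.

The adjoint restricts to a birational map $\mathbb P(V)\dashrightarrow\mathbf S$ with base locus $\mathfrak B$. The inverse is again given by the adjoint, and has base locus $Y$, so it has no fixed component. We obtain a special transformation of type $(2,2)$.

**Example 4.2** (quartics). Let $Y\subset\mathbb P(J)$ be a Severi variety and let $q$ be a quadratic form not vanishing on it. The map $f(x)=(x^\#,q(x))$ has base locus $Y\cap\{q=0\}$ and a quadratic inverse. Its image lies on the quartic
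$$N(y)\,t=q(y^\#).$$
This quartic is irreducible. Indeed $N$ is irreducible, and an identity $q(y^\#)=N(y)\ell(y)$ would give $q(x)=\ell(x^\#)$. So $f$ defines a transformation of type $(2,2)$ onto a quartic. An instance with $Y=\mathbb P^2\times\mathbb P^2$ appears in [S1].

**Example 4.3** (a nonnormal cubic). Let $n=4$ and
$$f=\big(x_0x_2,\ x_0x_3,\ x_0(x_1-x_4),\ x_1x_2,\ x_1x_4,\ x_1(x_0-x_3)\big).$$
We have $x_0x_1x_2\cdot x_i\in I^2$ for all $i$. So $f$ defines a transformation of type $(2,2)$ onto the cubic
$$y_3(y_1y_3+y_0y_5)=y_0(y_2y_3+y_0y_4).$$

No subsystem of $f$ defines a Cremona transformation of type $(2,2)$. Otherwise the corresponding norm $N$ would be singular along $\mathfrak B$. Its partial derivatives would lie in $I$, by the first step in the proof of Lemma 2.2, which applies equally when the image is $\mathbb P^n$. But $\mathfrak B$ contains the plane $x_0=x_1=0$ and the points $[1,0,0,0,0]$ and $[0,1,0,0,0]$. This forces $N=x_0x_1\,\ell(x_2,x_3,x_4)$, whereas $x_0x_1\notin I$.

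## 5. Transformations of type $(2,2)$ into a hypersurface

**Theorem 5.1.** *Let $\varphi:\mathbb P^n\dashrightarrow\mathbf S\subset\mathbb P^{n+1}$ be a birational transformation of type $(2,2)$ onto a hypersurface of degree $\Delta\ge2$, with arbitrary base scheme. Then one of the following holds:*

1. *$\Delta=2$, and $\varphi$ is the restriction to a hyperplane of a Cremona transformation of $\mathbb P^{n+1}$ of type $(2,2)$.*
2. *$\Delta\in\{3,4\}$, and in suitable coordinates $f=(\bar f,q)$, where $\bar f$ defines a Cremona transformation of $\mathbb P^n$ of type $(2,2)$ and $q$ is a quadratic form.*
3. *$\mathbf S$ is a nonnormal cubic, and $\mathfrak B$ contains a linear space of codimension $2$.*

*Proof.* Let $\Delta=2$. Write $\mathbf S=\{y_0^2+\dots+y_s^2=0\}$ with $s\ge2$; in particular $\mathbf S$ is normal. If a hypersurface were mapped into $\mathrm{sing}(\mathbf S)$, the independent quadrics $f_0,\dots,f_s$ would have a common factor. Then $f_i=\ell\,\ell_i$, with independent linear forms $\ell_i$ satisfying $\sum\ell_i^2=0$, which is absurd. So Theorem 2.4 gives (1).

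Let $\Delta\ge3$, and write $P,R$ for $P_1,R_1$. The map $R$ has degree $4-\Delta$. It is not zero, since otherwise $f$ would be dominant by (2.2). Thus $\Delta\le4$. Write
$$dP_{f(x)}=h(x)\,\nu(x),$$
where $h$ is a form and the components of $\nu:V\to W^*$ have no common factor.

*Claim 1.* $\deg\nu\ge3$.

*Proof of the Claim.* Otherwise, multiplying $\nu$ by a form, we get a nonzero quadratic map $\nu'$ with $\nu'(x)\circ df_x=0$. Put $b(x,x')=\langle\nu'(x),f(x')\rangle$, a nonzero form of bidegree $(2,2)$.

The quadratic form $b(x,\cdot)$ is singular at $x$. In particular $b(x,x)=0$, and differentiating this identity shows that $b(\cdot,x)$ is also singular at $x$. So $b$ is invariant under the substitutions $x'\mapsto x'+tx$ and $x\mapsto x+tx'$, which generate $SL_2$. Hence $b(x,x')=b(x',-x)=b(x',x)$.

It follows that $b=\sum b_{ij}f_i(x)f_j(x')$ for a nonzero symmetric matrix $(b_{ij})$. Then $\mathbf S$ lies on the quadric $\sum b_{ij}y_iy_j=0$, a contradiction. ∎

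*Claim 2.* Unless (3) holds, there is a vector $e\neq0$ such that $R(y)\wedge y\wedge e=0$ for all $y\in W$.

*Proof of the Claim.* If $\Delta=4$, then $R$ is constant and we take $e=R$. Let $\Delta=3$, so that $R$ is linear.

*Case 1 ($\mathbf S$ normal).* By Lemma 2.2 we have $\theta_x(w)=\langle\nu(x),w\rangle L(x)$. Here $L$ is a nonzero polynomial map, because the components of $\nu$ are coprime. Since $\theta$ has degree $3$, Claim 1 shows that $L$ is a constant vector $e$. By (2.1) and (2.3), $R(y)\wedge y\wedge e$ vanishes on $\widehat{\mathbf S}$. It is quadratic in $y$, so it vanishes identically.

*Case 2 ($\mathbf S$ not normal).* By (2.3), $F$ divides $h\cdot(Rf\wedge f)$. By Claim 1 we have $\deg h\le1$. So $Rf\wedge f$ is divisible by a form $F'$ of degree at least $2$.

Let $F_1$ be an irreducible factor of $F'$ of maximal degree. At the general point of $\{F_1=0\}$, the vector $f(x)$ is an eigenvector of $R$, and the eigenvalue is constant. Subtracting a scalar from $R$ does not change $R(y)\wedge y$, so we may assume $Rf=F_1\alpha$ for a polynomial map $\alpha$.

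If $\mathrm{rk}\,R\le1$, the Claim holds. Otherwise, since the image of $f$ spans $W$, the form $F_1$ is linear and $\alpha$ is a linear map of rank at least $2$. Then $F'/F_1$ has a linear factor $\ell$, and $\alpha\wedge f=0$ on the hyperplane $\{\ell=0\}$.

If $\alpha$ had rank $1$ on this hyperplane, then $\varphi$ would map the hyperplane to a point. This would give $\ell\cdot V^*\subset I$, against $d=2$. So the components of $\alpha$ are coprime modulo $\ell$, and $f=\ell'\alpha$ modulo $\ell$ for a linear form $\ell'$. Hence $\mathfrak B\supset\{\ell=\ell'=0\}$, and (3) holds. ∎

Let $e$ be as in Claim 2, and denote by a bar the projection $W\to W/\mathbb Ce$. By (2.2), $\bar f(g(y))$ is proportional to $\bar y$ for all $y$. The factor is not zero, since at $y=f(x)$ it equals $F(x)^2$. So $\bar f$ defines a dominant, hence generically finite, map $\mathbb P^n\dashrightarrow\mathbb P^n$.

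It follows that the rational map defined by $g$ is constant on the general line through $[e]$. The components of $g$ are coprime because $d=2$, so $g(y)=\bar g(\bar y)$ for a quadratic map $\bar g$. Now (1.1) says that $\bar f$ and $\bar g$ define mutually inverse Cremona transformations. They are not linear, since the components of $\bar g$ are coprime. This is (2). ∎

Example 4.3 shows that case (3) cannot be omitted.

**Theorem 5.2.** *Let $\varphi:\mathbb P^n\dashrightarrow\mathbf S\subset\mathbb P^{n+1}$ be special of type $(2,2)$. Suppose that $\mathbf S$ is normal, or more generally that $\mathfrak B$ is nondegenerate. Then either*

1. *$\mathbf S$ is a smooth quadric and $\mathfrak B$ is a hyperplane section of a Severi variety, so that $n\in\{4,7,13,25\}$; or*
2. *$\mathbf S$ is a quartic and $\mathfrak B$ is a quadric section of a Severi variety, so that $n\in\{5,8,14,26\}$.*

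*All these cases occur.*

*Proof.* If $\mathbf S$ is normal, then $\mathfrak B$ is nondegenerate by Lemma 2.1. Case (3) of Theorem 5.1 is impossible, since $\mathfrak B$ is irreducible and nondegenerate. In the other two cases there is a Jordan algebra $J$ of rank $3$ such that, as schemes,
$$\mathfrak B=\{x^\#=0\}\cap D\subset\mathbb P(J).$$
Here $D$ is a hyperplane if $\Delta=2$, and a quadric if $\Delta\ge3$.

The norm restricts to $F$ on $V$, so it is irreducible by Lemma 3.1. Hence $J=H_3(C)$. The norm vanishes on $\Lambda$ but not on the span of $\mathfrak B$. So $\mathfrak B\not\subset\Lambda$, and therefore $\mathfrak B\subset Y^0$.

Suppose $Y^0\subset D$. Then $D$ is a quadric, and $\mathfrak B=Y^0$ is smooth and nondegenerate of dimension $2a$ in $\mathbb P^{3a+2}$. Its secant variety lies in $\{N=0\}$, because this cubic is singular along $\mathfrak B$. So $\mathfrak B$ is a Severi variety lying on $n+2=3a+4$ independent quadrics, which is impossible.

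Thus $\dim\mathfrak B=2a-1$. Since $\mathfrak B$ is smooth, $\dim T_xY\le2a$ for every $x\in\mathfrak B$. So $\Sigma$ does not meet $D$, and it is finite. By Lemma 3.2(2) we get $\mathfrak r=0$, that is, $Y$ is a Severi variety.

If $D$ is a quadric, we are in Example 4.2. If $D$ is a hyperplane, it is not tangent to $Y$, so we may take it to be $\alpha_1+\alpha_2+\alpha_3=0$. Then $\mathbf S$ is the smooth quadric $\sum_i(\alpha_j\alpha_l-c_i\bar c_i)=0$. Existence follows from Examples 4.1 and 4.2. ∎

**Corollary 5.3.** *The special transformations of type $(2,2)$ into a cubic with $n\in\{18,24\}$, and into a quartic with $n\in\{17,23\}$, whose invariants are computed in [S1], do not exist.*

## 6. Special transformations of type $(2,2)$ into a complete intersection

Let $\mathfrak B'\subset\mathbf S$ be the base locus of $\varphi^{-1}$, and put $r=\dim\mathfrak B$.

**Theorem 6.1.** *Let $\varphi:\mathbb P^n\dashrightarrow\mathbf S\subset\mathbb P^{n+k}$ be special of type $(2,2)$. Suppose that $\mathbf S$ is a factorial complete intersection and that $(\mathfrak B')_{\mathrm{red}}\not\subset\mathrm{sing}(\mathbf S)$. Then $\mathbf S$ is a complete intersection of quadrics, and $\varphi$ is the restriction of the adjoint of $H_3(C)$ to a linear subspace of codimension $k$, with $(C,k)$ as in Table 1. The base locus $\mathfrak B$ is the transversal intersection of $Y$ with this subspace. All the cases in the table occur.*

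| $C$ | $Y$ | $k$ | $n$ | $r$ |
|---|---|---|---|---|
| $\mathbb C$ | $\nu_2(\mathbb P^2)\subset\mathbb P^5$ | $1$ | $4$ | $1$ |
| $\mathbb C\times\mathbb C$ | $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ | $1,2$ | $8-k$ | $4-k$ |
| $M_2(\mathbb C)$ | $\mathbb G(1,5)\subset\mathbb P^{14}$ | $1,\dots,4$ | $14-k$ | $8-k$ |
| $\mathbb O$ | $E_6\subset\mathbb P^{26}$ | $1,\dots,8$ | $26-k$ | $16-k$ |
| $C_1$ | zero scheme of (3.1) in $\mathbb P^{11}$ | $3$ | $8$ | $3$ |
| $C_2$ | zero scheme of (3.1) in $\mathbb P^{14}$ | $4$ | $10$ | $4$ |
| $\mathbb S$ | sextonionic plane in $\mathbb P^{20}$ | $6$ | $14$ | $6$ |

*Table 1. Special transformations of type $(2,2)$ into a complete intersection.*

*Proof.* Let $X=\mathrm{Bl}_{\mathfrak B}(\mathbb P^n)$, with exceptional divisor $E$ and induced morphism $\pi':X\to\mathbf S$. Let $H$ and $H'\sim2H-E$ be the pull-backs of the hyperplane classes of $\mathbb P^n$ and $\mathbf S$.

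We have $\mathrm{Pic}(\mathbf S)=\mathbb Z\langle\mathcal O_{\mathbf S}(1)\rangle$ by [G, XII, 3.7]. Since $\mathbf S$ is factorial, the exceptional locus of $\pi'$ has pure codimension $1$. Since $\mathrm{Pic}(X)$ has rank $2$, this locus is a prime divisor $E'$. Moreover $\pi'(E')=(\mathfrak B')_{\mathrm{red}}$, and $H\sim2H'-bE'$ with $b>0$.

The open set $\mathbf S\setminus\mathfrak B'\simeq X\setminus E'$ is smooth. By hypothesis $E'$ is not mapped into $\mathrm{sing}(\mathbf S)$, so no hypersurface is. Theorem 2.4 now shows that $\mathbf S$ is a complete intersection of $k$ quadrics. By Remark 2.5 and Lemmas 2.1 and 3.1, $\varphi$ is the restriction of the adjoint of an algebra $H_3(C)$. In particular $n=3a+2-k$ and $\mathfrak B=Y\cap\mathbb P(V)$ as schemes.

As in [ES] and [S1], we write the canonical class in two ways. From the blow-up we get
$$K_X\sim-(n+1)H+(n-r-1)E\sim(n-3r-5)H'+(2r+3-n)\,bE'.$$
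From $\pi'$ we get
$$K_X\sim(k-n-1)H'+\varepsilon E'.$$
Here $\varepsilon>0$, because $\mathbf S$ is smooth at the general point of $\pi'(E')$. Hence $3r=2n-k-4$ and $2r+3-n>0$, that is,
$$r=2a-k,\qquad k\le a .$$

For $x\in\mathfrak B$ we therefore have $\dim T_xY\le r+k=2a$. So $\mathbb P(V)$ misses $\Sigma$, and
$$\dim\Sigma\le k-1\le a-1 .$$
If $\mathfrak r=0$, we get the first four rows of the table. If $\mathfrak r\ne0$, Proposition 3.3 gives $k=a$ and $C\in\{C_1,C_2,\mathbb S\}$. In all cases $Y$ is smooth of dimension $2a$ along $\mathfrak B$, so the intersection is transversal. Existence is shown in Example 4.1. ∎

## 7. Complements

**Remark 7.1.** The hypothesis on the singular locus in Theorem 2.4 is necessary, as Example 4.2 shows. The bound $d_i\le d$ is attained for $d=2$ by Example 4.1. For $d=3$ it is attained by the special transformation of $\mathbb P^8$ into a cubic constructed in [S1].

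**Remark 7.2.** Two problems are not settled here. The first is the classification of the special transformations of type $(2,2)$ into singular varieties that are not complete intersections. The second is the classification for $d\ge3$, where we obtain only the bound and the extension property of Theorem 2.4.
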